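\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\vph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cn}{{\bf C}^n}
\newcommand{\Rn}{{\bf R}^n}
\newcommand{\Rnp}{{\bf R}_+^n}
\newcommand{\Rnm}{{\bf R}_-^n}
\newcommand{\cP}{{\cal P}}
\newcommand{\cB}{{\cal B}}
\newcommand{\qed}{\hfill$\square$\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Generalized Lelong numbers and indicators:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Rashkovskii, Lelong numbers with respect to weights with
multicircled asymptotics can be computed from local indicators. We deduce this
from Dini's theorem and the additivity and monotonicity of mixed
Monge-Amp\`ere masses. The argument also removes a hypothesis from part of the
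theorem and from its application to Demailly's approximation. A short
derivation of the explicit formula in terms of directional Lelong numbers is
included.
\end{abstract}

\section{Introduction}

The Lelong number of a plurisubharmonic function $u$ at a point $x\in\Cn$ has
two classical refinements. Kiselman's {\it directional Lelong numbers}
\cite{Ki} are
\begin{equation}\label{eq:dir}
\nu(u,x,a)=\lim_{r\to-\infty}r^{-1}\lambda(u,x,ra),\qquad a\in\Rnp,
\end{equation}
where $\lambda(u,x,t)$ is the average of $u$ over the torus
$\{|z_k-x_k|=e^{t_k},\ 1\le k\le n\}$. Taking the supremum over the
corresponding polydisk instead of the average gives the same limit. Demailly's
{\it generalized Lelong number} \cite{D87} with respect to a plurisubharmonic
weight $\vph$, $\vph^{-1}(-\infty)=\{x\}$, is
\begin{equation}\label{eq:gen}
\nu(u,\vph)=\left[dd^cu\wedge(dd^c\vph)^{n-1}\right](\{x\}),
\qquad dd^c=\tfrac{i}{\pi}\,\partial\bar\partial .
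\end{equation}

The numbers (\ref{eq:dir}) are collected in the {\it indicator} $\Psi_{u,x}$
of Lelong and Rashkovskii \cite{LR}. This is the plurisubharmonic function in
the unit polydisk $D$ given, off the coordinate hyperplanes, by
$$
\Psi_{u,x}(z)=-\nu\bigl(u,x,(-\log|z_1|,\ldots,-\log|z_n|)\bigr).
$$
It is nonpositive and {\it multicircled}, that is, it depends only on the
$|z_k|$, and it is positively homogeneous in the variables $\log|z_k|$. Any
plurisubharmonic function in $D$ with these properties is called an indicator,
and is its own indicator at $0$.

A weight $\vph$ with pole at $0$ is {\it almost multicircled}, $\vph\in W^m$,
if $\vph(z)/w(z)\to1$ as $z\to0$ for some multicircled plurisubharmonic
function $w$. It is {\it almost homogeneous}, $\vph\in W^h$, if one can take
$w=\Psi_{\vph,0}$. Write $\vph_x(z)=\vph(z-x)$. The main theorem of
Rashkovskii's paper \cite[Theorem~1]{R01} asserts that
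\begin{equation}\label{eq:main}
\nu(u,\vph_x)=\nu(\Psi_{u,x},\vph)=\nu(\Psi_{u,x},\Psi_{\vph,0})
\end{equation}
for all $u$ if $\vph\in W^h$, and for all $u\in PSH_*(x)$ if $\vph\in W^m$.
Here $u\in PSH_*(x)$ means that $u$ is not identically $-\infty$ near $x$ on
any of the $n$ lines through $x$ parallel to the coordinate axes.

The known proofs of statements of this kind pass to a limit in a sequence of
Monge-Amp\`ere currents. The proof in \cite{R01} uses the $L^1_{loc}$
convergence of $m^{-1}u(z_1^m,\ldots,z_n^m)$ to the indicator, Demailly's
semicontinuity theorem, a change of variables under ramified coverings and,
after a truncation, the Bedford--Taylor theorem on increasing sequences. The
higher Lelong numbers of multicircled functions are treated in \cite{R13} by
means of Green functions, Choquet's lemma and, again, increasing sequences. Kim
and Rashkovskii \cite[Theorems 4.1 and 4.6]{KR} handle multicircled functions
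of the Cegrell class by rescaling and Cegrell's convergence theorem. The
valuative formula of Boucksom, Favre and Jonsson \cite[Theorem~B]{BFJ} applies
to all tame weights and rests on multiplier ideals and resolution of
singularities.

We prove (\ref{eq:main}) without these tools (Theorem~\ref{theo:1}). Take
$x=0$ and let $\tilde u$ be the average of $u$ over the rotations of the
coordinates. After a normalization, Dini's theorem gives
\begin{equation}\label{eq:idea}
\Psi_{u,0}+\eps\log|z_1\cdots z_n|\le\tilde u\le\Psi_{u,0}\quad\text{near }0 .
\end{equation}
The error term is plurisubharmonic, so it changes a mixed Monge-Amp\`ere mass
by $\eps$ times a finite number. Hence one factor of such a mass can be
replaced by its indicator whenever the other factors are multicircled and
locally bounded off the origin (Proposition~\ref{prop:1}). Doing this once
gives the first equality in (\ref{eq:main}), and doing it in every factor
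gives the second.

The estimate (\ref{eq:idea}) is not new. It is contained in the proofs of
\cite[Lemma~1.19]{Gu} and \cite[Theorem~3.1]{R13}, where it serves to identify
Newton bodies and Green functions. Averaging over rotations, and an error term
of the same shape for Demailly's approximants, occur in \cite{R01}. What we add
is the observation that (\ref{eq:idea}), used in one factor at a time, already
proves the whole theorem.

As a by-product, the first equality in (\ref{eq:main}) holds for all
$\vph\in W^m$ and all $u$, and so does the approximation theorem of \cite{R01}
(Theorem~\ref{theo:2}). In the last section we derive the explicit formulas of
\cite{R01} for the swept out measures of indicators (Theorem~\ref{theo:3}) and
for $\nu(u,\vph)$ (Corollary~\ref{cor:1}).

\bigskip
{\it Notation.} We assume $n\ge2$, since for $n=1$ the weight plays no role.
The orthants $\Rnp$ and $\Rnm$ are open, and vectors are compared
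coordinatewise. We write $\cP$ for the set of germs at $0$ of plurisubharmonic
functions $\not\equiv-\infty$, and $\cB\subset\cP$ for those that are locally
bounded off the origin. Further, $\Psi_u=\Psi_{u,0}$,
$$
\Lambda(z)=\log|z_1\cdots z_n|,\qquad
\tilde u(z)=(2\pi)^{-n}\int_{[0,2\pi]^n}
u(z_1e^{i\theta_1},\ldots,z_ne^{i\theta_n})\,d\theta .
$$
If $u\in\cP$, then $\tilde u\in\cP$. A multicircled $v\in\cP$ is nondecreasing
in each $|z_k|$, and its {\it convex image} $v(e^{t_1},\ldots,e^{t_n})$ is
finite and convex. The right-hand side of (\ref{eq:gen}) also defines
$\nu(u,\Psi_\vph)=0$ in the degenerate case $\Psi_\vph\equiv0$.

\section{Passing to indicators}

For $u\in\cP$ and $w_1,\ldots,w_{n-1}\in\cB$, put
$$
T=dd^cw_1\wedge\ldots\wedge dd^cw_{n-1},\qquad
M(u,w_1,\ldots,w_{n-1})=(dd^cu\wedge T)(\{0\}).
$$
We use only the basic properties of this product; see \cite{D93} or
\cite[Ch.~III]{Db}. It is a positive Radon measure, so $M$ is finite. The
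number $M$ depends only on the germs, and is additive and positively
homogeneous in each of its $n$ arguments. It is symmetric in the $w_j$, and in
all the arguments if $u\in\cB$. Finally, let $\chi$ be a {\it cut-off}: a
smooth multicircled function with small compact support, $0\le\chi\le1$, equal
to $1$ near $0$. Then one can integrate by parts:
\begin{equation}\label{eq:parts}
\int\chi\,dd^cu\wedge T=\int u\,dd^c\chi\wedge T .
\end{equation}
The last integral converges absolutely by the Chern--Levine--Nirenberg
inequality, as the $w_j$ are bounded near ${\rm supp}\,dd^c\chi$. When the
support of $\chi$ shrinks to the origin, the common value tends to $M$.

The first lemma is a form of Demailly's comparison theorem \cite{D87,D93}. We
recall his argument, which is brief.

\begin{lem}\label{lem:1}
$M$ is nonincreasing in each of its arguments.
\end{lem}

{\it Proof.} Freeze all the arguments but one, and denote $M$ and the integral
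(\ref{eq:parts}) by $M[v]$ and $I_\chi[v]$, as functions of the remaining one.
Let $v\le v'$ near $0$, let $\eps>0$, and put
$v_j=\max\{v+\eps\log|z|,\,v'-j\}$. Since $v_j=v'-j$ near $0$, we have
$M[v']=M[v_j]\le I_\chi[v_j]$.

The right-hand side of (\ref{eq:parts}) shows that
$I_\chi[v_j]\to I_\chi[v+\eps\log|z|]$. For the first argument this is
dominated convergence. For the others, $v_j=v+\eps\log|z|$ near
${\rm supp}\,dd^c\chi$ once $j$ is large. Shrinking the support of $\chi$, we
get $M[v']\le M[v]+\eps M[\log|z|]$, and $\eps$ is arbitrary. \qed

A dilation $u(z)\mapsto u(\rho z)$, $0<\rho<1$, does not change $\Psi_u$.
Indeed, for $a\in\Rnp$ and $\delta>0$, the point
$ra+(\log\rho,\ldots,\log\rho)$ lies between $(1+\delta)ra$ and $ra$ as
$r\to-\infty$, and $\lambda(u,0,\cdot)$ is nondecreasing. So, by dilating and
adding a constant, any germ can be {\it normalized}: made plurisubharmonic near
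$\overline D$, with $\tilde u(1,\ldots,1)=0$.

\begin{lem}\label{lem:2}
If $u$ is normalized, then $\tilde u\le\Psi_u$ in $D$, and for every $\eps>0$
we have $\tilde u\ge\Psi_u+\eps\Lambda$ near $0$.
\end{lem}

{\it Proof.} The convex image $g$ of $\tilde u$ is continuous and nondecreasing
on $\overline{\Rnm}$, and $g(0)=0$. By convexity, $g(Rt)/R$ increases with $R$
to a limit $\psi(t)$, and $g\le\psi\le0$. On $\Rnm$, the function $\psi$ is the
convex image of $\Psi_u$.

The function $\psi$ is nondecreasing and positively homogeneous, and this makes
it upper semicontinuous on $\overline{\Rnm}$: for $0<\delta<1$, all
$s\in\overline{\Rnm}$ close to $t$ satisfy $s\le(1-\delta)t$, whence
$\psi(s)\le(1-\delta)\psi(t)$. By Dini's theorem, $\psi(t)-g(Rt)/R\to0$
uniformly on the simplex $\{t\le0,\ \sum t_k=-1\}$. In other words, there is
$R_0$ such that
$$
g(t)\ge\psi(t)+\eps\sum t_k\qquad\text{whenever}\quad\sum t_k\le-R_0 .
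$$
This proves both inequalities off the coordinate hyperplanes. An inequality
between plurisubharmonic functions that holds almost everywhere holds
everywhere. \qed

\begin{prop}\label{prop:1}
If $w_1,\ldots,w_{n-1}\in\cB$ are multicircled, then
$$
M(u,w_1,\ldots,w_{n-1})=M(\Psi_u,w_1,\ldots,w_{n-1})\qquad\forall u\in\cP .
$$
\end{prop}

{\it Proof.} Write $M[u]$ for the left-hand side. It suffices to show that
$M[u]\le M[v]$ whenever $\Psi_u=\Psi_v$, for then we can exchange $u$ and $v$,
and take $v=\Psi_u$. Dilating all the functions simultaneously does not affect
the masses, so we may assume that $u$ and $v$ are normalized.

The measure $dd^c\chi\wedge T$ is invariant under rotations of the coordinates,
so (\ref{eq:parts}) gives $M[u]=M[\tilde u]$ and $M[v]=M[\tilde v]$. By
Lemma~\ref{lem:2},
$$
\tilde v+\eps\Lambda\le\Psi_v+\eps\Lambda=\Psi_u+\eps\Lambda\le\tilde u
\quad\text{near }0 .
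$$
Lemma~\ref{lem:1} now yields $M[u]\le M[v]+\eps M[\Lambda]$, and we let
$\eps\to0$. \qed

Parts a)--c) of the next statement are Theorem~1 of \cite{R01}.

\begin{theo}\label{theo:1}
Let $u\not\equiv-\infty$ be plurisubharmonic near $x$.

a) If $\vph\in W^m$ and $u\in PSH_*(x)$, then (\ref{eq:main}) holds.

b) If $\vph\in W^h$, then (\ref{eq:main}) holds with no condition on $u$.

c) For some multicircled $u$ and some $\vph\in W^m$ one has
$\nu(u,\vph)>\nu(\Psi_{u,0},\Psi_{\vph,0})$.

d) The first equality in (\ref{eq:main}) holds for all $\vph\in W^m$ and
all $u$.
\end{theo}

{\it Proof.} We may take $x=0$. Note first that
\begin{equation}\label{eq:star}
v\in PSH_*(0)\ \Longrightarrow\ \tilde v\in\cB\ \text{ and }\ \Psi_v\in\cB .
\end{equation}
Indeed, $\tilde v(z)\ge\tilde v(0,\ldots,0,z_k,0,\ldots,0)$, and the right-hand
side is a circle mean of a subharmonic function $\not\equiv-\infty$, hence
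locally bounded for $z_k\ne0$. For normalized $v$ we also have
$\Psi_v\ge\tilde v$.

Let $\vph\in W^m$, and let $\vph/w\to1$ with $w$ multicircled. For every
$\eps\in(0,1)$,
$$
(1+\eps)w\le\vph\le(1-\eps)w\quad\text{near }0 .
$$
So $\Psi_w=\Psi_\vph$, and $w$ is finite off the origin. By (\ref{eq:star}),
the functions $w$ and $\Psi_\vph$ belong to $\cB$, and then so does $\vph$. By
Lemma~\ref{lem:1}, $\nu(v,\vph)=M(v,w,\ldots,w)$ for all $v\in\cP$.
Proposition~\ref{prop:1} therefore gives
$$
\nu(u,\vph)=M(u,w,\ldots,w)=M(\Psi_u,w,\ldots,w)=\nu(\Psi_u,\vph).
$$
This is d). If $\vph\in W^h$, we take $w=\Psi_\vph$ and obtain b).

If $u\in PSH_*(0)$, then $\Psi_u$, $w$ and $\Psi_\vph$ are all multicircled
elements of $\cB$, and $M$ is symmetric on such functions. Thus
Proposition~\ref{prop:1} applies to each argument in turn:
$$
M(\Psi_u,w,\ldots,w)=M(\Psi_u,\Psi_\vph,w,\ldots,w)=\cdots
=M(\Psi_u,\Psi_\vph,\ldots,\Psi_\vph).
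$$
This proves a).

For c) we use the example of \cite{R01}, written in $n$ variables:
$$
u=\log|z_1|,\qquad
\vph=\max\{-|\log|z_1||^{1/2},\,\log|z_2|,\ldots,\log|z_n|\}.
$$
Here $\Psi_\vph\equiv0$. On the other hand, $dd^cu$ is the current of
integration over $\{z_1=0\}$, where $\vph=\max_{k\ge2}\log|z_k|$. Hence
$\nu(u,\vph)=1$. \qed

{\it Remark.} The proof shows where the condition $u\in PSH_*(x)$ is needed: it
allows $\Psi_u$ to serve as one of the $w_j$ in Proposition~\ref{prop:1}.

\section{Demailly's approximation}

Let $\Omega$ be a bounded pseudoconvex domain, $u\in PSH(\Omega)$,
$u\not\equiv-\infty$, and
$$
u_m=\frac1m\,\sup\Bigl\{\log|f|:\ f\in{\cal O}(\Omega),\
\int_\Omega|f|^2e^{-2mu}\,dV\le1\Bigr\}.
$$
Demailly \cite[Proposition~3.1]{D92} proved that $u_m$ is plurisubharmonic and
that $u_m\ge u-C/m$ with a constant $C$. The following consequence of
Theorem~\ref{theo:1}\,d) was obtained in \cite[Theorem~3]{R01} under the
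additional assumption that $\vph\in W^h$ or $u\in PSH_*(x)$. It is not used
elsewhere in this note.

\begin{theo}\label{theo:2}
For every $\vph\in W^m$ and every $x\in\Omega$,
$$
\nu(u_m,\vph_x)\le\nu(u,\vph_x)\le
\nu(u_m,\vph_x)+\frac1m\sum_{k=1}^n\nu(\log|z_k|,\vph).
$$
\end{theo}

{\it Proof.} Let $\Delta_\rho$ be the polydisk with center $x$ and small radii
$\rho_1,\ldots,\rho_n$. As in \cite{D92,R01}, the mean value inequality for
$|f|^2$ on polydisks of these radii gives
$$
\sup_{\Delta_\rho}u_m\le\sup_{\Delta_{2\rho}}u-m^{-1}\log(\rho_1\cdots\rho_n).
$$
Put $\rho_k=e^{ra_k}$, divide by $|r|$ and let $r\to-\infty$. Together with
$u_m\ge u-C/m$, this shows that
$$
\Psi_{u_m,x}+m^{-1}\Lambda\le\Psi_{u,x}\le\Psi_{u_m,x}.
$$
Now apply Lemma~\ref{lem:1} and Theorem~\ref{theo:1}\,d). \qed

\section{Swept out measures of indicators}

We need two classical facts.

\medskip
(A) {\sl Let $\vph$ be a semiexhaustive weight such that $e^\vph$ is continuous
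and $(dd^c\vph)^n=0$ off the pole. Then its swept out Monge-Amp\`ere measures
are $\mu_r^\vph=(dd^c\max\{\vph,r\})^n$, and
$\nu(v,\vph)=\lim_{r\to-\infty}r^{-1}\mu_r^\vph(v)$ for every plurisubharmonic
$v\not\equiv-\infty$.} This follows from Demailly's Lelong--Jensen formula
\cite[Ch.~III, \S6]{Db}.

\medskip
(B) {\sl Let $v$ be a bounded multicircled plurisubharmonic function in $D$,
with convex image $g$. Then $(dd^cv)^n$ is rotation invariant and does not
charge the coordinate hyperplanes. Its image under
$z\mapsto(\log|z_1|,\ldots,\log|z_n|)$ is $n!$ times the real Monge-Amp\`ere
measure}
$$
F\mapsto{\rm Vol}\,\{a\in\Rn:\ \langle a,t\rangle-g(t)
\text{ attains its maximum over }\Rnm\text{ at a point of }F\}.
$$
See \cite{RT} for the real operator and \cite{CGSZ} for the correspondence.

\medskip
Let $\Phi\in\cB$ be an indicator, $\Phi\not\equiv0$, and let $f$ be its convex
image. By the maximum principle, $f<0$. Monotonicity in the $|z_k|$ and
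homogeneity on the axes give $\Phi\ge A\max_k\log|z_k|$ for some $A>0$, so
$\Phi$ is semiexhaustive. Also $e^\Phi$ is continuous: for $\delta>0$ and $z$
near $\zeta$ we have $|z_k|\ge|\zeta_k|^{1+\delta}$, whence
$\Phi(z)\ge(1+\delta)\Phi(\zeta)$.

The set $L=\{f=-1\}$ lies in $\{\max_kt_k\le-1/A\}$ and so is closed in $\Rn$.
Put
$$
h(a)=\max_{t\in L}\,\langle a,t\rangle<0\quad(a\in\Rnp),\qquad
\Theta=\{a\in\Rnp:\ h(a)>-1\}.
$$
The set $\Theta$ is bounded, because $h(a)\le-\sum a_k/A$. The function $h$ is
convex and homogeneous. So for almost every $a$ we have $h(a)\ne-1$, and the
maximum is attained at the single point $\nabla h(a)$. This point is then also
the only maximizer of $\langle a,\cdot\rangle$ on the convex set
$\{f\le-1\}=[1,\infty)\cdot L$, and hence belongs to the set $E^\Phi$ of its
extreme points.

Let $\gamma^\Phi$ be the image under $\nabla h$ of Lebesgue measure on
$\Theta$. It is carried by $E^\Phi$, and it is the measure introduced in
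\cite{R01}: for compact $F\subset L$, the homogeneity of $h$ gives
$$
\gamma^\Phi(F)={\rm Vol}\,\bigl\{sa:\ 0\le s\le1,\ a\in\Rnp,\
\max_{t\in F}\,\langle a,t\rangle=h(a)=-1\bigr\}.
$$
If $\Phi\equiv0$, then $L$ is empty and we set $\gamma^\Phi=0$.

The next result is Theorem~4 of \cite{R01}. We follow the approach through (B)
taken there, with the geometric part reduced to a maximization in one variable.

\begin{theo}\label{theo:3}
For $\Phi$ as above, $r<0$ and $u$ plurisubharmonic near $\{\Phi\le r\}$,
$$
\mu_r^\Phi(u)=n!\int_{E^\Phi}\lambda(u,0,|r|t)\,d\gamma^\Phi(t).
$$
\end{theo}

{\it Proof.} We apply (B) to $g=\max\{f,r\}$. Since $g$ is nondecreasing, only
$a\ge0$ can contribute, and it is enough to consider almost all $a\in\Rnp$.
Every point of $\Rnm$ is of the form $st$ with $s>0$ and $t\in L$, and
$$
\langle a,st\rangle-g(st)=s\langle a,t\rangle+\min\{s,|r|\}
\le s\,h(a)+\min\{s,|r|\},
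$$
with equality only for $t=\nabla h(a)$. If $h(a)>-1$, the right-hand side has
its only maximum at $s=|r|$. If $h(a)<-1$, it has no maximum on $s>0$.

Thus the real Monge-Amp\`ere measure of $g$ is the image of $\gamma^\Phi$ under
$t\mapsto|r|t$. In particular, $(dd^c\Phi)^n=0$ on $\{\Phi>r\}$ for each $r<0$,
and so on $D\setminus\{0\}$. Hence $\mu_r^\Phi=(dd^c\max\{\Phi,r\})^n$, and (B)
gives the formula. \qed

\begin{cor}\label{cor:1}
Let $\vph\in W^h$, or let $\vph\in W^m$ and $u\in PSH_*(x)$. Then, with
$\Phi=\Psi_{\vph,0}$,
$$
\nu(u,\vph_x)=n!\int_{E^\Phi}\nu(u,x,-t)\,d\gamma^\Phi(t).
$$
\end{cor}

{\it Proof.} By Theorem~\ref{theo:1}, the left-hand side is
$\nu(\Psi_{u,x},\Phi)$, and $\Phi\in\cB$ by (\ref{eq:star}). If $\Phi\equiv0$,
both sides vanish. Otherwise, since
$\lambda(\Psi_{u,x},0,|r|t)=r\,\nu(u,x,-t)$, Theorem~\ref{theo:3} shows that
$r^{-1}\mu_r^\Phi(\Psi_{u,x})$ equals the right-hand side for every $r<0$. It
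remains to apply (A). \qed

\begin{thebibliography}{99}

\bibitem{BFJ} S.~Boucksom, C.~Favre and M.~Jonsson, {\it Valuations and
plurisubharmonic singularities}, Publ. Res. Inst. Math. Sci. {\bf 44} (2008),
449--494.

\bibitem{CGSZ} D.~Coman, V.~Guedj, S.~Sahin and A.~Zeriahi, {\it Toric
pluripotential theory}, Ann. Polon. Math. {\bf 123} (2019); arXiv:1804.03387.

\bibitem{D87} J.-P.~Demailly, {\it Nombres de Lelong g\'en\'eralis\'es,
th\'eor\`emes d'int\'egralit\'e et d'analyticit\'e}, Acta Math. {\bf 159}
(1987), 153--169.

\bibitem{D92} J.-P.~Demailly, {\it Regularization of closed positive currents
and intersection theory}, J. Algebraic Geom. {\bf 1} (1992), 361--409.

\bibitem{D93} J.-P.~Demailly, {\it Monge-Amp\`ere operators, Lelong numbers and
intersection theory}, in: Complex Analysis and Geometry, Plenum, New York,
1993, 115--193.

\bibitem{Db} J.-P.~Demailly, {\it Complex Analytic and Differential Geometry},
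online book, Institut Fourier, Grenoble.

\bibitem{Gu} H.~Guenancia, {\it Toric plurisubharmonic functions and analytic
adjoint ideal sheaves}, Math. Z. {\bf 271} (2012), 1011--1035; arXiv:1011.3162.

\bibitem{KR} D.~Kim and A.~Rashkovskii, {\it Higher Lelong numbers and convex
geometry}, J. Geom. Anal. {\bf 31} (2021); arXiv:1803.07948.

\bibitem{Ki} C.~O.~Kiselman, {\it Attenuating the singularities of
plurisubharmonic functions}, Ann. Polon. Math. {\bf 60} (1994), 173--197.

\bibitem{LR} P.~Lelong and A.~Rashkovskii, {\it Local indicators for
plurisubharmonic functions}, J. Math. Pures Appl. {\bf 78} (1999), 233--247.

\bibitem{R01} A.~Rashkovskii, {\it Lelong numbers with respect to regular
plurisubharmonic weights}, Results Math. {\bf 39} (2001), 320--332;
arXiv:math/0010297.

\bibitem{R13} A.~Rashkovskii, {\it Multi-circled singularities, Lelong numbers,
and integrability index}, J. Geom. Anal. {\bf 23} (2013), 1976--1992;
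arXiv:1104.3675.

\bibitem{RT} J.~Rauch and B.~A.~Taylor, {\it The Dirichlet problem for the
multidimensional Monge-Amp\`ere equation}, Rocky Mountain J. Math. {\bf 7}
(1977), 345--364.

\end{thebibliography}

\end{document}
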